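\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sU}{\mathsf U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Slow}{Slow}
\DeclareMathOperator{\Fast}{Fast}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}

\title[]{Critical lines for a deterministic walk\\ among random rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape{\bfseries Abstract.}
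Place at each vertex of a planar lattice, independently, a left rotator, a right rotator or nothing. A particle moves along the edges and turns as the rotators prescribe. Simulations predict that it is trapped exponentially fast, except on certain critical lines of parameters. We prove that such critical parameters exist away from the fully occupied case, where percolation theory provides them. On the triangular lattice, equal concentrations of left and right rotators are critical at every density. On the square lattice, a continuum of critical parameters issues from the percolation point, and there is a critical parameter at every density above the site percolation threshold. The honeycomb lattice also has a critical parameter. At any critical parameter, the particle reaches distance $n$ with probability at least $c/n$, and the mean square of its maximal displacement up to time $t$ is at least $ct$. The proof rests on the total winding number of all the orbits around a face.}
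}
\bigskip

\section{Introduction}

In a Lorentz lattice gas, a particle travels along the edges of a lattice and is deflected by scatterers that have been drawn at random, once and for all. The two classical examples are the mirror model and the rotator model \cite{GO,RC}. This paper is about the latter, in which a scatterer turns every incoming particle to its left, or turns every incoming particle to its right. When all the vertices of the square or triangular lattice carry a rotator, the orbits are hulls of percolation clusters, and percolation theory gives the phase diagram. As soon as some vertices are left empty, orbits cross each other and this correspondence is lost. Bunimovich and Troubetzkoy \cite{BT} proved that the particle is still trapped when the concentration of one kind of rotator exceeds the site percolation threshold. The rest of the phase diagram is known from simulations.

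Critical points of the partially occupied model were noticed by Ortu\~no, Ruiz and Gunn \cite{ORG}. Cohen and Wang \cite{CW} found trapping everywhere except on critical lines: two symmetric curves issuing from the percolation point for the square lattice, and the line of equal concentrations for the triangular lattice. On these lines, orbit lengths appear to have a power tail, and the mean square displacement appears to grow linearly. Two critical points were also observed on the honeycomb lattice \cite{WC}. Cao and Cohen \cite{CC} measured critical exponents along the lines, and report that their existence at low density could not be established even numerically. See \cite{Review} for a recent review. To our knowledge, criticality has not been proved at any nontrivial parameter where the orbits are not percolation hulls.

Our aim is to give such a proof. We show that the triangular line is critical at all densities, and that critical parameters exist on the other two lattices. We also show that the particle spreads at least diffusively at every critical parameter.

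The closest earlier result is due to Kozma and Sidoravicius \cite{KS}. They showed, by a parity argument on a cylinder of odd width, that in the mirror model on $\Z^2$ the particle reaches distance $n$ with probability at least $1/(2n+1)$. This uses the fact that a mirror orbit run backward is again an orbit. Rotators do not have this property, and for them the conclusion fails at many parameters. We replace parity by an index, obtained by adding up the winding numbers of all the orbits around a face.

This strategy is borrowed from the quantum Hall effect. There, a quantized invariant that is constant under localization forces delocalization between different phases; see Germinet, Klein and Schenker \cite{GKS} for a rigorous instance. Our index is a classical counterpart of the quantized magnetization of localized periodically driven systems found by Nathan et al.\ \cite{Nathan}. That the purely left and purely right dynamics are distinct topological phases was noted in \cite{WK}. None of these quantum results is used below.

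\subsection{Model and main results}

Let $\omega=(\omega_x)_{x\in\Z^2}$ be independent random variables with values in $\{\sL,\sR,\sE,\sU\}$ and common law $p=(p_\sL,p_\sR,p_\sE,p_\sU)$. We call $p$ the \emph{parameter}, and write $\P_p$ and $\E_p$ for the corresponding probability and expectation. A particle arriving at $x$ along a directed edge leaves $x$ after turning by the angle $\pi/2$, $-\pi/2$, $0$ or $\pi$, according to whether $\omega_x$ is $\sL$ (left rotator), $\sR$ (right rotator), $\sE$ (empty) or $\sU$ (U-turn). U-turns are part of the model of \cite{GO}; the usual rotator model is the case $p_\sU=0$.

Start the particle along a fixed directed edge, let $X_0,X_1,\ldots$ be its successive positions, and set
\[D_t=\max_{0\le s\le t}|X_s-X_0|,\qquad D=\sup_{t\ge0}D_t,\]
where $|\cdot|$ is the Euclidean norm.

\begin{definition}
A parameter $p$ is \emph{localized} if there are $C,\alpha>0$ such that $\P_p(D\ge r)\le Ce^{-\alpha r}$ for all $r\ge0$. Otherwise it is \emph{critical}.
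\end{definition}

Denote by $p_c\approx0.593$ the threshold of site percolation on $\Z^2$. Our first result locates critical parameters.

\begin{theorem}\label{thm:square}
Consider the square lattice.
\begin{enumerate}[(a)]
\item For any values of $p_\sE$ and $p_\sU$ such that $p_\sE+p_\sU<1-p_c$, there is a critical parameter having these values and satisfying $p_\sL\ge p_\sR$.
\item Take $p_\sU=0$ and identify $p$ with $(p_\sL,p_\sR)$. There is a compact connected set of critical parameters, contained in $\{p_\sL\ge p_\sR\}$, that contains $(\frac12,\frac12)$ and a point $(p_\sL,0)$ with $p_\sL\le p_c$.
\end{enumerate}
\end{theorem}

The mirror images of these parameters are of course critical too. Criticality was defined as the mere failure of exponential decay. The next theorem shows that it implies much more.

\begin{theorem}\label{thm:dichotomy}
The set of critical parameters is closed. There is an absolute constant $c>0$ such that, for every critical parameter $p$ and all integers $n,t\ge1$,
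\[\P_p(D\ge n)\ge\frac cn\qquad\text{and}\qquad\E_p[D_t^2]\ge c\,t.\]
\end{theorem}

Thus $\E_p[D_t^2]$ is either bounded or at least linear in $t$. In the second case, the length of the orbit has infinite mean.

\subsection{Extension of the model to other lattices}

On the \emph{triangular lattice} $\Z+e^{2i\pi/3}\Z$, the vertices are of type $\sL$, $\sR$ or $\sE$, and the turning angles are $2\pi/3$, $-2\pi/3$ and $0$. A particle therefore uses only three of the six directions. Up to a half-turn of the plane, we may assume that they are $1$, $e^{2i\pi/3}$ and $e^{4i\pi/3}$. On the \emph{honeycomb lattice}, the vertices are of type $\sL$ or $\sR$, and the turning angles are $\pi/3$ and $-\pi/3$. Edges have length one, and the definitions above are unchanged.

\begin{theorem}\label{thm:other}
Theorem~\ref{thm:dichotomy} holds on the triangular and honeycomb lattices. Furthermore:
\begin{enumerate}[(a)]
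\item on the triangular lattice, every parameter with $p_\sL=p_\sR$ is critical;
\item on the honeycomb lattice, there is a critical parameter with $\frac12\le p_\sL<1$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Part of the numerical picture is not proved here. We give no upper bounds at critical parameters, and do not show that there are no other critical parameters. On the square lattice, we do not show that the set of Theorem~\ref{thm:square}(b) leaves the diagonal, nor that it ends at the origin. If it ends elsewhere, then the model with left rotators alone has a positive critical density.
\end{remark*}

\subsection{Definitions: Lanes, orbits and crossings}

From now on, the lattice is any of the three unless otherwise stated.

\begin{definition}
The \emph{lanes} are the directed edges that the particle may use. These are all the directed edges of the square and honeycomb lattices, and the directed edges of the triangular lattice that point in one of the three directions chosen above.
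\end{definition}

Let $Te$ be the lane taken after the lane $e$. Each scatterer maps the lanes entering its vertex bijectively to the lanes leaving it, so $T$ is a permutation of the lanes. The \emph{orbit} of $e$ is $\{T^te:t\in\Z\}$, and it is \emph{closed} if it is finite. We write $X_t(e)$ for the starting point of $T^te$, and define $D_t(e)$ and $D(e)$ accordingly. Let $B(z,r)$ be the closed disc of centre $z\in\R^2$ and radius $r$. Three elementary facts will be used repeatedly.
\begin{enumerate}[(F1)]
\item If $D(e)<\infty$, then the orbit of $e$ is closed and equals $\{T^te:t\ge0\}$. This is because $T$ is injective.
\item The law of $(D_t(e))_{t\ge0}$ does not depend on $e$. Indeed, any lane can be mapped to any other by a translation or rotation that preserves the set of lanes and the measure $\P_p$.
\item There is an absolute constant $\kappa$ such that, for all $z\in\R^2$ and $r\ge1$, at most $\kappa r^2$ lanes start in $B(z,r)$, and at most $\kappa r$ lanes start in $B(z,r)\setminus B(z,r-1)$.
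\end{enumerate}

\begin{definition}
Let $z\in\R^2$ and $r\ge1$. A \emph{crossing} of $(z,r)$ is a sequence $e,Te,\ldots,T^{\tau-1}e$, where $X_0(e)\in B(z,r)$ and $\tau<\infty$ is the first time at which $X_\tau(e)\notin B(z,2r)$. We call $\tau$ its \emph{duration}. Let $A(z,r)$ be the event that such a crossing exists, and set
\[a_r(p)=\sup_{z\in\R^2}\P_p(A(z,r)).\]
\end{definition}

The crossings of $(z,r)$ are determined by the scatterers in $B(z,2r)$. Note also that $\tau>r$, and that the $\tau$ lanes of a crossing are distinct, since otherwise the particle would cycle inside $B(z,2r)$.

\subsection{Organization of the paper}

Section~\ref{sec:criterion} shows that localization can be detected in a finite disc. In Section~\ref{sec:index} we attach an index to each localized parameter and prove that it is locally constant. This is used in Section~\ref{sec:existence} to produce critical parameters. Section~\ref{sec:diffusive} proves the diffusive lower bound, and does not depend on Sections~\ref{sec:index} and~\ref{sec:existence}.

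\section{Finite-size criterion}\label{sec:criterion}

In this section we check, by the usual coarse-graining of percolation theory, that one scale at which crossings are unlikely is enough for localization. Throughout the paper,
\[\eps=2^{-100}.\]

\begin{lemma}\label{lem:criterion}
If $a_n(p)\le\eps$ for some integer $n\ge2$, then $\P_p(D\ge r)\le4\cdot2^{-r/(2n)}$ for all $r\ge0$.
\end{lemma}

\begin{proof}
The bound is trivial for $r\le4n$. Let $r>4n$ and assume that $D\ge r$. For each $s\ge0$, let $z_s$ be a point of $n\Z^2$ closest to $X_s$. Then $\|X_s-z_s\|_\infty\le n/2$, and in particular $X_s\in B(z_s,n)$.

The event $A(z_s,n)$ occurs for every $s$. Otherwise the particle would stay in $B(z_s,2n)$ from time $s$ on. By (F1) its whole orbit would lie in this disc, and we would have $D\le4n$.

Call two points of $n\Z^2$ neighbours if they are at distance $n$ for $\|\cdot\|_\infty$. Since $\|z_{s+1}-z_s\|_\infty\le n+1<2n$, the points $z_s$ and $z_{s+1}$ are equal or neighbours. Moreover $\|z_s-z_0\|_\infty\ge r/\sqrt2-n$ for some $s$. Hence there is a self-avoiding path of $k=\lceil r/(2n)\rceil$ points of $n\Z^2$, starting at $z_0$, such that $A(z,n)$ occurs at each of its points $z$.

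There are at most $8^k$ self-avoiding paths of $k$ points starting at $z_0$. On each of them, at least $k/25$ points are congruent to one another modulo $5n\Z^2$. The discs of radius $2n$ around these points are disjoint, so the corresponding events are independent. Therefore
\[\P_p(D\ge r)\le8^k\eps^{k/25}=2^{-k}.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:open}
The set of localized parameters is the union over $n\ge2$ of the sets $O_n=\{p:a_n(p)<\eps\}$, each of which is open in the simplex of parameters. If $p$ is critical, then $\P_p(D\ge n)\ge\eps/(\kappa n)$ for all $n\ge2$.
\end{corollary}

\begin{proof}
The event $A(z,n)$ depends on at most $4\kappa n^2$ scatterers. Coupling them one by one gives $|a_n(p)-a_n(q)|\le4\kappa n^2\|p-q\|_1$, so $O_n$ is open. Its elements are localized by Lemma~\ref{lem:criterion}.

Next, in a crossing of $(z,n)$, consider the last lane $e$ that starts in $B(z,n)$. It starts outside $B(z,n-1)$, and $D(e)\ge n$. By (F2) and (F3),
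\[a_n(p)\le\kappa n\,\P_p(D\ge n).\]
If $p$ is localized, the right-hand side tends to $0$, so $p\in O_n$ for some $n$. If $p$ is critical, the left-hand side is at least $\eps$ for all $n\ge2$.
\end{proof}

As $D\ge1$, this proves all of Theorem~\ref{thm:dichotomy}, on the three lattices, except for the bound on $\E_p[D_t^2]$.

\section{Index of a localized parameter}\label{sec:index}

Write $\bar p$ for the parameter obtained from $p$ by exchanging $p_\sL$ and $p_\sR$, and $\delta_\sL$ for the parameter with $p_\sL=1$. This section is devoted to the following statement.

\begin{proposition}\label{pro:index}
There is a locally constant function $\nu$ on the set of localized parameters such that:
\begin{enumerate}[(i)]
\item $\nu$ takes values in $\Z$ on the square and honeycomb lattices, and in $\Z+\frac12$ on the triangular lattice;
\item if $p$ is localized, then so is $\bar p$, and $\nu(\bar p)=-\nu(p)$;
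\item on the square and honeycomb lattices, $\delta_\sL$ is localized and $\nu(\delta_\sL)=1$.
\end{enumerate}
\end{proposition}

Here is the idea, on the square lattice. The winding number of a closed orbit changes by $\pm1$ each time one steps over the orbit. Every edge is used exactly once in each direction, whatever the scatterers are. When the winding numbers of all the orbits are added up, these jumps thus cancel, and the sum is the same for every face. By ergodicity it is a deterministic integer. On the other hand, localization allows one to guess this integer by looking at a finite disc, so it cannot jump as the parameter varies.

\subsection{Total winding number}

Let $z_f$ be the centre of the face $f$. A closed orbit $\gamma$ traces an oriented closed polygon, and we denote by $w_\gamma(f)$ the winding number of this polygon around $z_f$. When all the orbits are closed and only finitely many of them have $w_\gamma(f)\ne0$, set
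\[W(f)=\sum_\gamma w_\gamma(f).\]
For $m\ge1$, let $W_m(f)$ be the same sum restricted to the closed orbits contained in $B(z_f,m)$. It is always defined, and depends on finitely many scatterers.

\begin{lemma}\label{lem:W}
If $p$ is localized, then almost surely $W(f)$ is defined for every face $f$. Furthermore, for every $n\ge2$ and every face $f$,
\[\lim_{m\to\infty}\ \sup_{q\in O_n}\P_q\big(W(f)\ne W_m(f)\big)=0.\]
\end{lemma}

\begin{proof}
Let $q\in O_n$. By Lemma~\ref{lem:criterion} and (F1), almost surely all the orbits are closed. Say that a lane $e$ is \emph{relevant} if $D(e)\ge|X_0(e)-z_f|$. If $w_\gamma(f)\ne0$, then $z_f$ lies in the convex hull of $\gamma$. This hull is contained in $B(X_0(e),D(e))$ for every $e\in\gamma$, so all the lanes of $\gamma$ are relevant.

By Lemma~\ref{lem:criterion} and (F2), the expected number of relevant lanes that start outside $B(z_f,m)$ is at most
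\[\sum_{e:\ |X_0(e)-z_f|>m}4\cdot2^{-|X_0(e)-z_f|/(2n)}.\]
By (F3) this is the tail of a convergent series, and it does not depend on $q$. In particular, there are almost surely finitely many relevant lanes, so $W(f)$ is defined. If none of them starts outside $B(z_f,m)$, then $W(f)=W_m(f)$. Since every localized parameter belongs to some $O_n$, the lemma follows.
\end{proof}

\subsection{Conservation argument}

On the square and honeycomb lattices, set $h(f)=0$ for all faces. On the triangular lattice, set $h(f)=\frac12$ if the triangle $f$ points upward and $h(f)=-\frac12$ if it points downward.

\begin{lemma}\label{lem:conservation}
If $p$ is localized, there is a number $\nu(p)$ such that, $\P_p$-almost surely,
\[W(f)=\nu(p)+h(f)\qquad\text{for every face $f$.}\]
\end{lemma}

\begin{proof}
Let $e$ be a lane, $\bar e$ the reversed edge, and $f$ and $f'$ the faces to the left and to the right of $e$. For every closed orbit $\gamma$,
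\[w_\gamma(f)-w_\gamma(f')=\ind{e\in\gamma}-\ind{\bar e\in\gamma}.\]
Each lane belongs to exactly one orbit. Summing over $\gamma$, we get
\[W(f)-W(f')=1-\ind{\bar e\text{ is a lane}}.\]
On the square and honeycomb lattices, the right-hand side is $0$. On the triangular lattice it is $1$, while $f$ points upward and $f'$ points downward. In all cases it equals $h(f)-h(f')$.

Every edge carries at least one lane, so $W(f)-h(f)$ does not depend on $f$. As $h$ is periodic, this common value is unchanged when $\omega$ is translated. It is therefore almost surely constant, by ergodicity of the product measure.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:index}}

We first show that $\nu$ is locally constant. Let $p\in O_n$ and fix a face $f$. By Lemma~\ref{lem:W}, choose $m$ such that $\P_q(W(f)\ne W_m(f))<\frac14$ for all $q\in O_n$. The function
\[q\mapsto\P_q\big(W_m(f)=\nu(p)+h(f)\big)\]
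is a polynomial, and it exceeds $\frac34$ at $q=p$. For $q\in O_n$ close enough to $p$, it exceeds $\frac12$, hence $\P_q(W(f)=\nu(p)+h(f))>\frac14$. By Lemma~\ref{lem:conservation}, $\nu(q)=\nu(p)$.

Property (i) holds because $W(f)$ is an integer.

For (ii), let $\sigma$ be the reflection in a line that contains an edge; on the triangular lattice, take the real axis. Then $\sigma$ preserves the set of lanes, and $h(\sigma f)=-h(f)$ for every face. Define $\omega'$ by reflecting $\omega$ and exchanging $\sL$ and $\sR$. If $\omega$ has law $\P_p$, then $\omega'$ has law $\P_{\bar p}$. The orbits of $\omega'$ are the reflections of those of $\omega$, so $\bar p$ is localized if $p$ is. Reflection changes the sign of winding numbers, so the total winding number $W'$ of $\omega'$ satisfies
\[W'(\sigma f)-h(\sigma f)=-\big(W(f)-h(f)\big).\]
This means that $\nu(\bar p)=-\nu(p)$.

Finally, under $\delta_\sL$ the orbits are the boundaries of the faces, run counterclockwise. Thus $W(f)=1$, which gives (iii).\hfill$\Box$

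\section{Existence of critical parameters}\label{sec:existence}

Proposition~\ref{pro:index} has the following consequence, from which all our existence results are derived.

\begin{corollary}\label{cor:path}
On the triangular lattice, every parameter with $p=\bar p$ is critical. On the square and honeycomb lattices, every continuous path of parameters from $\delta_\sL$ to a parameter with $p=\bar p$ contains a critical parameter.
\end{corollary}

\begin{proof}
If $p=\bar p$ is localized, then $\nu(p)=0$ by (ii). On the triangular lattice, this contradicts (i). On the other two lattices, $\nu$ would be constant along a path of localized parameters, and it cannot go from $1$ to $0$.
\end{proof}

This proves Theorem~\ref{thm:other}(a) and (b). For Theorem~\ref{thm:square}, we also need some regions that contain no critical parameter. They are provided by known comparisons with percolation \cite{GO,BT}, which we recall with their short proofs. Two classical facts are used.
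\begin{enumerate}[(P1)]
\item In bond percolation on $\Z^2$ with parameter less than $\frac12$, the radius of the cluster of a vertex has an exponential tail \cite{Kesten,Grimmett}.
\item Say that two vertices of $\Z^2$ are $*$-adjacent if they are corners of a common face. Site percolation for this adjacency has threshold $1-p_c$ \cite{Russo}. Below this threshold, the radius of the cluster of a vertex has an exponential tail \cite{AB,Menshikov}.
\end{enumerate}

\begin{lemma}\label{lem:perco}
On the square lattice, $p$ is localized if $p_\sL>p_c$. It is also localized if $p_\sL+p_\sR=1$ and $p_\sL>\frac12$.
\end{lemma}

\begin{proof}
We follow the face that lies to the left of the particle. It does not change at a vertex of type $\sL$. At any other vertex $x$, it is replaced by another face having $x$ as a corner.

Consider the successive vertices, not of type $\sL$, that the particle meets. Two consecutive ones are corners of a common face, so they all belong to one $*$-cluster of such vertices. This cluster contains a corner of the initial face. Moreover, the particle always stays within distance $\sqrt2$ of this cluster or of $X_0$. The first assertion thus follows from (P2).

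Now assume that $p_\sL+p_\sR=1$. At a vertex $x$ of type $\sR$, the left face is replaced by the face diagonally opposite across $x$. Colour the faces as a chessboard, and join two faces of the colour of the initial face when they share a corner. The resulting graph is a copy of $\Z^2$, whose edges correspond bijectively to the vertices of the original lattice. Declare an edge open if its vertex is of type $\sR$. The left face then stays in one open cluster of a bond percolation with parameter $p_\sR<\frac12$, and (P1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
(a) Let $\rho=1-p_\sE-p_\sU$, so that $\rho>p_c$. Consider the path made of the segment from $\delta_\sL$ to $(\rho,0,p_\sE,p_\sU)$, followed by the segment from there to $(\rho/2,\rho/2,p_\sE,p_\sU)$. By Corollary~\ref{cor:path}, it contains a critical parameter. By Lemma~\ref{lem:perco}, this parameter is not on the first segment.

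(b) Let $\mathcal C$ be the set of critical parameters $(p_\sL,p_\sR)$, which is closed by Corollary~\ref{cor:open}. Map $[0,1]^2$ onto the triangle of parameters with $p_\sL\ge p_\sR$ by
\[\varphi(u,v)=(1-u)\,(1,0)+u\,(v/2,v/2).\]
The side $u=0$ is sent to $\delta_\sL$, and the side $u=1$ to the diagonal. By Corollary~\ref{cor:path}, the compact set $\varphi^{-1}(\mathcal C)$ meets every path joining these two sides. By Lemma~\ref{lem:continuum} in the Appendix, it contains a compact connected set $K$ that meets both sides $v=0$ and $v=1$.

Then $\varphi(K)$ is a compact connected subset of $\mathcal C$. It meets the segment $\{p_\sL+p_\sR=1,\ p_\sL\ge\frac12\}$ and the segment $\{p_\sR=0\}$. By Lemma~\ref{lem:perco}, it can meet the first only at $(\frac12,\frac12)$, and the second only where $p_\sL\le p_c$.
\end{proof}

\section{Diffusive lower bound}\label{sec:diffusive}

It remains to bound $\E_p[D_t^2]$ from below. We do so by showing that a single time at which the particle is subdiffusive forces localization.

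\begin{proposition}\label{pro:diffusive}
There is an absolute constant $\eta>0$ such that $p$ is localized whenever $\E_p[D_{2t}^2]\le\eta t$ for some integer $t>4\kappa$.
\end{proposition}

Since $D_t$ is nondecreasing in $t$ and $D_1=1$, this implies the last bound of Theorem~\ref{thm:dichotomy} on the three lattices, and completes the proofs of Theorems~\ref{thm:dichotomy} and~\ref{thm:other}.

The assumption does not directly make crossings unlikely, because a short closed orbit can travel far while contributing little to $\E_p[D_{2t}^2]$. We therefore first treat orbits with at least $t$ lanes. A fast crossing by such an orbit contributes a lot, so it is unlikely at every scale. Slow crossings are then controlled by a recursion over scales, of the kind used by Gou\'er\'e \cite{Gouere} for the Boolean model. At scales larger than $t$, all crossings are slow.

Fix $p$ and $t$, and call an orbit \emph{long} if it has at least $t$ lanes (possibly infinitely many). For $z\in\R^2$ and $r\ge1$, define two events:
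\begin{itemize}
\item $\Slow(z,r)$: some crossing of $(z,r)$ has duration at least $t$;
\item $\Fast(z,r)$: some crossing of $(z,r)$ has duration less than $t$ and belongs to a long orbit.
\end{itemize}
The first event depends only on the scatterers in $B(z,2r)$. Set
\[s_r=\sup_{z\in\R^2}\P_p(\Slow(z,r))\qquad\text{and}\qquad\theta=\frac{9\kappa\,\E_p[D_{2t}^2]}t.\]

\begin{lemma}\label{lem:fast}
For all $z\in\R^2$ and $r\ge1$, we have $\P_p(\Fast(z,r))\le\theta$.
\end{lemma}

\begin{proof}
Let $N$ be the number of lanes $e'$ such that $|X_0(e')-z|\le3D_{2t}(e')$. By (F2) and (F3),
\[\E_p[N]=\sum_{e'}\P_p\big(|X_0(e')-z|\le3D_{2t}\big)\le\kappa\,\E_p[(3D_{2t})^2]=\theta t.\]
By Markov's inequality, it is enough to show that $N\ge t$ on $\Fast(z,r)$.

Let $e$ be the first lane of a crossing that realizes this event. Since its orbit is long, the lanes $e_i=T^{-i}e$, $0\le i<t$, are distinct. Before time $2t$, the particle started along $e_i$ visits both the point $X_0(e)\in B(z,r)$ and a point outside $B(z,2r)$. These two points are more than $r$ apart, so $r\le2D_{2t}(e_i)$. Hence
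\[|X_0(e_i)-z|\le D_{2t}(e_i)+r\le3D_{2t}(e_i),\]
and each $e_i$ is counted in $N$.
\end{proof}

\begin{lemma}\label{lem:slow}
For all $r\ge1$, we have $s_{10r}\le2^{22}s_r^2+2^{11}\theta$.
\end{lemma}

\begin{proof}
Fix $z$ and let $Z=(z+r\Z^2)\cap B(z,18r)$. This set has at most $37^2\le2^{11}$ points.

Consider a crossing of $(z,10r)$ of duration at least $t$. Its lanes are distinct, so its orbit is long. Let $y_1\in B(z,10r)$ be its starting point, and let $y_2$ be its first vertex outside $B(z,16r)$. Then $|y_2-z|\le17r$ and $|y_1-y_2|>6r$. Choose $z_1,z_2\in Z$ with $|y_i-z_i|\le r$. The discs $B(z_1,2r)$ and $B(z_2,2r)$ are disjoint, and both are contained in $B(z,20r)$.

After visiting $y_i$, the particle leaves $B(z,20r)$. The same long orbit therefore contains a crossing of $(z_i,r)$, so $\Slow(z_i,r)$ or $\Fast(z_i,r)$ occurs.

Thus, on $\Slow(z,10r)$, either $\Fast(z',r)$ occurs for some $z'\in Z$, or $\Slow(z_1,r)\cap\Slow(z_2,r)$ occurs for some $z_1,z_2\in Z$ with $|z_1-z_2|>4r$. In the latter case the two events are independent. A union bound and Lemma~\ref{lem:fast} give the result.
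\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:diffusive}]
Take $\eta=2^{-12}\eps/(9\kappa)$, so that the assumption reads $\theta\le2^{-12}\eps$. A crossing of $(z,1)$ consists of distinct lanes starting in $B(z,2)$. By (F3), its duration is at most $4\kappa<t$, so $s_1=0$. If $s_r\le\eps$, then Lemma~\ref{lem:slow} gives
\[s_{10r}\le2^{22}\eps^2+\eps/2\le\eps.\]
By induction, $s_{10^k}\le\eps$ for all $k\ge0$.

Choose $k\ge1$ such that $n=10^k\ge t$. Every crossing of $(z,n)$ has duration larger than $n$, so $A(z,n)=\Slow(z,n)$. Therefore $a_n(p)=s_n\le\eps$, and $p$ is localized by Lemma~\ref{lem:criterion}.
\end{proof}

\section*{Appendix}

We used the following well-known fact of plane topology, and include a proof for convenience.

\begin{lemma}\label{lem:continuum}
Let $F$ be a compact subset of $[0,1]^2$ that meets every continuous path in $[0,1]^2$ from the left side to the right side. Then $F$ contains a compact connected set that meets the top and bottom sides.
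\end{lemma}

\begin{proof}
Divide $[0,1]^2$ into $m^2$ closed squares of side $1/m$. Colour a square black if it meets $F$, and white otherwise. In any such colouring, either the left and right sides are joined by a chain of white squares in which consecutive squares share a side, or the top and bottom sides are joined by a chain of black squares in which consecutive squares share at least a corner. A white chain would contain a path avoiding $F$, so there is a black chain.

The union $K_m$ of its squares is compact and connected, meets the top and bottom sides, and lies within distance $\sqrt2/m$ of $F$. Along a subsequence, $K_m$ converges for the Hausdorff distance. The limit is compact and connected, is contained in $F$, and meets the top and bottom sides.
\end{proof}

\end{document}
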